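\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{quest}[subsubsection]{Question}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\nc}{\newcommand}
\nc{\sA}{\mathcal{A}}\nc{\sB}{\mathcal{B}}\nc{\sC}{\mathcal{C}}\nc{\sD}{\mathcal{D}}
\nc{\sG}{\mathcal{G}}\nc{\sH}{\mathcal{H}}\nc{\sJ}{\mathcal{J}}\nc{\sK}{\mathcal{K}}
\nc{\sU}{\mathcal{U}}\nc{\sV}{\mathcal{V}}\nc{\sW}{\mathcal{W}}\nc{\sX}{\mathcal{X}}
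\nc{\sY}{\mathcal{Y}}
\nc{\bbS}{\mathbb{S}}\nc{\bbT}{\mathbb{T}}\nc{\bbE}{\mathbb{E}}\nc{\bbZ}{\mathbb{Z}}
\nc{\one}{\mathbf{1}}\nc{\Perf}{\mathbf{Perf}}\nc{\Mod}{\mathbf{Mod}}
\nc{\Spt}{\mathrm{Spt}}\nc{\id}{\mathrm{id}}\nc{\op}{\mathrm{op}}
\nc{\THH}{\mathrm{THH}}\nc{\TC}{\mathrm{TC}}\nc{\Kinv}{K^{\mathrm{inv}}}
\nc{\rE}{\overline{E}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}\DeclareMathOperator{\maps}{maps}
\DeclareMathOperator{\Maps}{Maps}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Free}{Free}\DeclareMathOperator*{\colim}{colim}

\title[On nilpotent extensions without weights]{On nilpotent extensions of stable $\infty$-categories without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper has three aims: (1) to define nilpotent extensions of arbitrary stable $\infty$-categories, by conditions on the ideal alone; (2) to identify the relative term of any truncating invariant on such an extension with a Goodwillie derivative, and to deduce the Dundas--Goodwillie--McCarthy theorem with no hypothesis on the categories; and (3) to show that all truncating invariants invert the extension once its ideal is nuclear. Nuclearity is automatic when either of the two axioms of a weight structure holds, in a weak form. This extends theorems of Elmanto--Sosnilo and Levy--Sosnilo to exact categories of infinite cohomological dimension and to all bounded below ring spectra. As an application, we determine which equivariant nilpotent thickenings, for any affine group scheme over a field, are universally inverted by truncating invariants.
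\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A localizing invariant $E$ is called {\bf truncating} if it inverts $R\to\pi_0R$ for each connective $\bbE_1$-ring $R$ \cite{LT1}. The Dundas--Goodwillie--McCarthy (DGM) theorem \cite{DGM} amounts to the statement that $\Kinv=\Fib(K\to\TC)$ is truncating. Elmanto and Sosnilo extended its reach from rings to categories:

\begin{thm}[{\cite[Theorem 1.0.4]{ES}}]\label{thm:es}
Let $f:\sA\to\sB$ be a weight exact functor of boundedly weighted stable $\infty$-categories. Suppose that the induced functor on homotopy categories of hearts is full and essentially surjective, with nilpotent kernel ideal. Then every truncating invariant inverts $f$.
\end{thm}

They remark at the start of \cite[Section 5]{ES} that they lack a definition of nilpotent extension for general stable $\infty$-categories. We address the following question.

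\begin{quest}
Can the hypotheses of Theorem~\ref{thm:es} be moved from the categories to the fiber of $f$?
\end{quest}

Levy \cite{Levy} treated $(-1)$-connective rings. Levy and Sosnilo \cite[Theorem 5.5]{LS} replaced weight structures by $c$-structures, and theirs is the most general result we know. It proceeds by resolving $\sA$ and $\sB$ by connective rings in finitely many steps, so it can apply only when $\THH(\sA)$ and $\THH(\sB)$ are bounded below. This fails in two basic situations.
\begin{enumerate}
\item Exact categories of infinite cohomological dimension, such as the representations of a nontrivial $p$-group in characteristic $p$. Weight decompositions exist here, but orthogonality fails by an unbounded amount.
\item General bounded below ring spectra, such as the cochains $C^*(S^2;\bbZ)$; see \cite[Remark 5.9]{LS}. Orthogonality holds here up to a shift, but weight decompositions are missing.
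\end{enumerate}

The only auxiliary datum we use is a {\bf frame}: a pair of generating sets of $\sA$, subject to no axiom. A frame gives a notion of connectivity for bimodules. For a ring spectrum $A$ with its obvious frame, a bimodule $M$ is $k$-connective if the four spectra
\[
M,\qquad Q\otimes_AM,\qquad M\otimes_AY,\qquad Q\otimes_AM\otimes_AY
\]
are $k$-connective for all modules $Q,Y$ with connective underlying spectra. Let $f$ be a functor whose image generates $\sB$, and let $I$ be the fiber of the induced map on mapping spectra. We call $f$ a {\bf nilpotent extension} if the tensor powers of $I$ are uniformly bounded below and the map from one of them to the unit factors through a $1$-connective bimodule (Definition~\ref{def:nilp}).

The orthogonality and decomposition axioms of a weight structure have weak forms (O) and (D) for frames (Definition~\ref{def:axioms}). A bimodule is {\bf nuclear} if it factors through a boundedly weighted category in such a way that the composite in the other order is bounded below (Definition~\ref{def:nuclear}). Finally, $\partial E(\sA,-)$ is the Goodwillie derivative of $E$ on tensor algebras.

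\begin{thm}[Theorems~\ref{thm:formula} and~\ref{thm:vanishing}]\label{thm:main}
Let $\sA$ be any framed stable $\infty$-category, let $f:\sA\to\sB$ be a nilpotent extension with ideal $I$, and let $E$ be a truncating invariant. Then
\[
\Fib(E(\sA)\to E(\sB))\simeq\partial E(\sA,I).
\]
Moreover, $E(\sA)\to E(\sB)$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $I$ is nuclear, which is automatic if the frame satisfies \emph{either} {\rm(O)} \emph{or} {\rm(D)};
\item $E$ preserves filtered colimits;
\item $E=\Kinv$.
\end{enumerate}
\end{thm}

\begin{cor}
For every nilpotent extension $f:\sA\to\sB$, the square
\[
\begin{tikzcd}
K(\sA)\ar{r}\ar{d}&\TC(\sA)\ar{d}\\
K(\sB)\ar{r}&\TC(\sB)
\end{tikzcd}
\]
is cartesian.
\end{cor}

Theorem~\ref{thm:es} is a special case of (1); for the relation with \cite{LS}, see Example~\ref{exam:ls}. We return to the two situations above.

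\begin{enumerate}
\item Exact categories satisfy (D). In the equivariant case our hypothesis is also necessary. Let $G$ be an affine group scheme over a field $k$. For a commutative $k$-algebra $R$ with $G$-action, let $E^G(R)$ be the value of $E$ on the thick subcategory of $\Perf_{[\mathrm{Spec}\,R/G]}$ generated by the representations of $G$.

\begin{cor}[Theorem~\ref{thm:groups}]
For a nilpotent $G$-stable ideal $I\subset R$, the following are equivalent.
\begin{itemize}
\item $E^G(R\otimes R')\to E^G(R/I\otimes R')$ is an equivalence for all truncating $E$ and all commutative $G$-algebras $R'$.
\item There is an $e$ such that $H^i(G,I\otimes V)=0$ for all $i>e$ and all finite dimensional representations $V$.
\end{itemize}
\end{cor}

\item Bounded below ring spectra satisfy (O).

\begin{cor}[Example~\ref{exam:cells}]\label{cor:cells}
Let $A$ be a $(-c)$-connective $\bbE_1$-ring, with $c\ge0$. Let $B$ be obtained from $A$ by attaching any number of $\bbE_1$-cells of dimensions $\ge c+2$. Then every truncating invariant inverts $A\to B$.
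\end{cor}
\end{enumerate}

\subsubsection{Sharpness}
Our notion of connectivity combines conditions on $M$ and on $Q\otimes_AM\otimes_AY$. Theorem~\ref{thm:sharp} shows that the first kind of condition suffices by itself exactly when (D) holds, and the second exactly when (O) holds. One question remains open: we do not know whether nuclearity can be dropped from Theorem~\ref{thm:main} for \emph{all} truncating invariants when the frame satisfies neither axiom.

\subsubsection{Sources of the method}
The use of a weight structure on $\Ind(\sA)$, and of the quotient by $\sA$, comes from \cite{Levy,LS}. We use them to move the ideal to a weighted category, without resolving $\sA$. Proposition~\ref{prop:lt} is a many-object form of a theorem of Land and Tamme \cite{LT2}, and our descending induction on connectivity is modelled on \cite[Lemma 3.3]{LMMT}. Cyclic invariance and the comparison of the derivatives of $K$ and $\TC$ are standard in trace methods; see \cite{Raskin,HNS}. Connective bimodules over exact categories appear in work of Dotto \cite{Dotto}, who proved a DGM theorem for split square zero extensions of exact categories, and of Saunier \cite{Saunier}.

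\subsection{Conventions}
We follow \cite{HA} and \cite{ES}.
\begin{enumerate}
\item Small stable $\infty$-categories are idempotent complete, and Verdier quotients are implicitly completed. We write $\maps$ for mapping spectra and $\Maps$ for mapping spaces.
\item Localizing invariants take values in $\Spt$ and need not preserve filtered colimits. For $f:\sA\to\sB$ we put $\rE(f)=\Fib(E(\sA)\to E(\sB))$.
\item $\bbT$ is the circle group, and $\TC(X)=\Fib(X^{h\bbT}\to\prod_p(X^{tC_p})^{h\bbT})$ as in \cite{NS}, whether or not $X$ is bounded below.
\end{enumerate}

\section{On bimodules and localizing invariants}

This section collects facts which hold for every localizing invariant $E$ and involve no connectivity.

\subsection{Bimodules and algebras}\label{ssec:bimod}
Let $\sA$ be a small stable $\infty$-category and $\sD=\Ind(\sA)$. A {\bf module} is an object of $\sD$. A {\bf functional} is a colimit-preserving functor $\sD\to\Spt$. A {\bf bimodule} is a colimit-preserving functor $\sD\to\sD$. Bimodules form a monoidal $\infty$-category $\sV$ under composition, which we write as juxtaposition, with unit $\one$. We put $M(x,y)=\maps(x,My)$ for $x,y\in\sA$. A module $Y$ and a functional $Q$ give a bimodule $Y\boxtimes Q=Y\otimes Q(-)$. The bimodules $y\boxtimes\maps(x,-)$ with $x,y\in\sA$ generate $\sV$ under colimits.

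For an algebra $B$ in $\sV$, let $\Mod_B$ be the $\infty$-category of $B$-modules in $\sD$ and $\Perf_B$ its compact objects. We put $E(B)=E(\Perf_B)$. An exact functor $f:\sA\to\sB$ is {\bf generating} if its image generates $\sB$ as a thick subcategory. We use the following standard facts \cite[Sections 4.7 and 4.8]{HA}.
\begin{itemize}
\item Generating functors out of $\sA$ are the functors $\sA\to\Perf_B$. The algebra is the monad $B=f_*f^*$ of the adjunction on $\Ind$-categories.
\item Bimodules over $\Perf_A$ are $A$-bimodules in $\sV$, with composition $\otimes_A$. So any statement about $\one\to B$ applies to any map of algebras $A\to B$.
\item For a coproduct of algebras, $\Mod_{B_1\sqcup B_2}\simeq\Mod_{B_1}\times_\sD\Mod_{B_2}$.
\item A module over the tensor algebra $\Free(M)=\bigoplus_{m\ge0}M^m$ is an object $X$ with a map $MX\to X$.
\end{itemize}
The {\bf ideal} of $f$ is $I=\Fib(\one\to B)$, together with its map to $\one$. Thus $I(x,y)$ is the fiber of $\maps(x,y)\to\maps(fx,fy)$.

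\subsection{Two excision results}

\begin{lem}\label{lem:support}
Let $g:\sX\to\sY$ be generating, with ideal $J$. Let $\sC\subset\sX$ be thick, and let $g|_\sC:\sC\to\sC'$ be the functor to the thick subcategory generated by $g(\sC)$. Suppose that either
\begin{enumerate}
\item $J$ vanishes on the right orthogonal $\sC^\perp\subset\Ind(\sX)$, or
\item $J$ takes values in $\Ind(\sC)$.
\end{enumerate}
Then $\sX/\sC\to\sY/\sC'$ is an equivalence. Hence $\rE(g|_\sC)\simeq\rE(g)$.
\end{lem}

\begin{proof}
Let $B$ be the algebra of $g$. The right adjoint of $\Ind(\sX/\sC)\to\Ind(\sY/\sC')$ is the forgetful functor $\sC'^\perp\to\sC^\perp$. Its source consists of the $B$-modules whose underlying object lies in $\sC^\perp$. Under (1), $B$ restricts to the identity monad on $\sC^\perp$, so this functor is an equivalence.

Under (2), each $J(-,x)$ is a colimit of functors $\maps_{\sX^\op}(c,-)$ with $c\in\sC$. So $g^\op$ satisfies (1).
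\end{proof}

For a generating $f$ with algebra $B$, let $D_E(f)$ be the total fiber of $E$ applied to the pushout square
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
\one\ar{r}\ar{d}&B\ar{d}\\
B\ar{r}&B\sqcup B.
\end{tikzcd}
\end{equation}
Let $\nabla f:B\sqcup B\to B$ be the fold map. For rings, the next result follows from the first main theorem of \cite{LT2}, whose argument we follow.

\begin{prop}[Land--Tamme]\label{prop:lt}
There is a generating functor $f^{(2)}$ out of $\sA$, whose ideal is the tensor square $I^2\to\one$, such that $D_E(f)\simeq\rE(f^{(2)})$. Consequently there is a fiber sequence
\[
\rE(f^{(2)})\to\rE(f)\to\Omega\rE(\nabla f).
\]
\end{prop}

\begin{proof}
Let $B_1,B_2$ be algebras with ideals $I_1,I_2$. Let $\sG$ be the $\infty$-category of triples $(X_1,X_2,\phi)$, with $X_i\in\Mod_{B_i}$ and $\phi:X_1\to X_2$ a map in $\sD$. The two projections preserve colimits and are jointly conservative. Their left adjoints
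\[
j_1X=(X,B_2X,\mathrm{unit}),\qquad j_2X=(0,X,0)
\]
are fully faithful, and $\maps(j_1X,j_2X')=0$. So $\sG$ is compactly generated, and $j_1,j_2$ induce $E(B_1)\oplus E(B_2)\simeq E(\sG^\omega)$.

The functor $G:\sG\to\sD$ sending a triple to $\Fib(\phi)$ preserves colimits. Its left adjoint is $F=\Cofib(j_2B_2\to j_1B_1)$. Hence $GF=B_1\times_{B_2B_1}B_2$, and the ideal of the algebra $GF$ is $I_2I_1$. The thick subcategory generated by $F(\sA)$ is $\Perf_{GF}$. Its right orthogonal is $\ker G=\Mod_{B_1\sqcup B_2}$. We obtain a fiber sequence
\[
E(GF)\to E(B_1)\oplus E(B_2)\to E(B_1\sqcup B_2).
\]
It is natural in $(B_1,B_2)$, because all the right adjoints involved commute with restriction of scalars.

Let each $B_i$ run through $\one\to B$, and take total fibers of the resulting squares. The middle term gives $0$ and the right term gives $D_E(f)$. The algebra $GF$ is $\one$ at three vertices, and we define $f^{(2)}$ by the fourth. So the left term gives $\Omega\rE(f^{(2)})$, which proves the first claim. The second follows because $\nabla f$ is a retraction of $B\to B\sqcup B$.
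\end{proof}

\subsection{The derivative of a localizing invariant}
For a bimodule $M$ put
\[
NE(\sA,M)=\Cofib\big(E(\sA)\to E(\Free(M))\big),\qquad
\partial E(\sA,M)=\colim_k\Omega^kNE(\sA,\Sigma^kM).
\]
The functor $NE(\sA,-)$ is reduced, so $\partial E(\sA,-)$ is exact \cite[Section 6.1.1]{HA}.

\begin{lem}\label{lem:cyclic}
Let $\Psi:\Ind(\sA)\to\Ind(\sA')$ and $\Phi:\Ind(\sA')\to\Ind(\sA)$ preserve colimits. Then $NE(\sA,\Phi\Psi)\simeq NE(\sA',\Psi\Phi)$, naturally in $\Phi$, $\Psi$ and $E$. Hence the same holds for $\partial E$.
\end{lem}

\begin{proof}
Let $M$ be the bimodule $(X,X')\mapsto(\Phi X',\Psi X)$ over $\sA\times\sA'$. A $\Free(M)$-module is a tuple $(X,X',\alpha:\Psi X\to X',\beta:\Phi X'\to X)$. Sending it to $(X,\beta\circ\Phi\alpha)$ is a colimit-preserving functor to $\Mod_{\Free(\Phi\Psi)}$. It has the fully faithful left adjoint $(X,\gamma)\mapsto(X,\Psi X,\id,\gamma)$. Its kernel consists of the tuples with $X=0$, and is $\Ind(\sA')$. So there is an exact sequence
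\[
\Perf_{\Free(\Phi\Psi)}\to\Perf_{\Free(M)}\to\sA',
\]
which receives a map from $\sA\to\sA\times\sA'\to\sA'$ that is the identity on $\sA'$. Thus $NE(\sA,\Phi\Psi)\simeq NE(\sA\times\sA',M)$. We conclude by symmetry.
\end{proof}

\section{Nilpotent extensions of framed $\infty$-categories}

We now define nilpotent extensions and show that they are compatible with the constructions of the previous section.

\subsection{The definition of a nilpotent extension}

\begin{defn}
A {\bf frame} on $\sA$ is a pair $(S,T)$ of sets of objects, each of which generates $\sA$ as a thick subcategory.
\begin{enumerate}
\item A module $Y$ is {\bf $k$-connective} if $\maps(s,Y)$ is $k$-connective for all $s\in S$. A functional $Q$ is {\bf $k$-connective} if $Q(t)$ is $k$-connective for all $t\in T$. Connective means $0$-connective.
\item The {\bf test modules} are the connective modules and the objects of $T$. The {\bf test functionals} are the connective functionals and the $\maps(s,-)$ for $s\in S$.
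\item A bimodule $M$ is {\bf $k$-connective} if $Q(MY)$ is $k$-connective for all test functionals $Q$ and test modules $Y$. It is {\bf bounded below} if this holds for some $k$.
\end{enumerate}
\end{defn}

The $k$-connective bimodules are closed under colimits and extensions. If $N$ is $l$-connective and $Y$ is a test module, then $\Sigma^{-l}NY$ is connective, hence is again a test module. Therefore $MN$ is $(k+l)$-connective if $M$ is $k$-connective. The unit $\one$ need not be bounded below.

\begin{defn}\label{def:nilp}
Let $\sA$ be framed. A generating functor $f:\sA\to\sB$ with ideal $I$ is a {\bf nilpotent extension} if:
\begin{enumerate}
\item there is a $d\ge0$ such that $I^m$ is $(-d)$-connective for all $m\ge1$;
\item for some $n\ge1$, the map $I^n\to\one$ factors through a $1$-connective bimodule.
\end{enumerate}
\end{defn}

Both conditions hold if $I$ is bounded below and some power of $I$ is $1$-connective.

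\begin{defn}\label{def:axioms}
Let $c\ge0$. We consider two conditions on a frame, each ``with constant $c$''.
\begin{itemize}
\item[(O)] The spectrum $\maps(s,t)$ is $(-c)$-connective for all $s\in S$ and $t\in T$.
\item[(D)] The spectrum $Q(Y)$ is $(-c)$-connective for all connective $Q$ and $Y$.
\end{itemize}
A frame satisfies (O), or (D), if it does so with some constant.
\end{defn}

\begin{lem}\label{lem:simplify}
A bimodule $M$ is $(k-2c)$-connective in each of the following cases:
\begin{enumerate}
\item {\rm(D)} holds with constant $c$, and $M(s,t)$ is $k$-connective for all $s\in S$, $t\in T$;
\item {\rm(O)} holds with constant $c$, and $Q(MY)$ is $k$-connective for all connective $Q,Y$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the functionals $\maps(s,M-)$ are $k$-connective. By (D), $MY$ is $(k-c)$-connective for each test module $Y$. Now apply (D) again. In (2), all test modules and test functionals are $(-c)$-connective.
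\end{proof}

\begin{exam}\label{exam:heart}
Let $S=T$. Suppose that each $x\in\sA$ fits into a cofiber sequence $x'\to x\to x''$, where $x'$ is an iterated extension of negative shifts of objects of $S$, and $x''$ is one of nonnegative shifts. This holds if $\sA$ is the bounded derived category of an exact category $S$, and more generally if $S$ is the heart of a bounded heart structure \cite{Saunier}.

Then (D) holds with constant $0$. Indeed, a class in $\pi_jQ(Y)$ comes from $\pi_jQ(x)$ for some map $x\to Y$ with $x\in\sA$. If $Y$ is connective, this map factors through $x''$. If $Q$ is connective, so is $Q(x'')$. In particular, the connectivity of a bimodule is that of its values on $S$.
\end{exam}

\begin{exam}\label{exam:weights}
We frame a boundedly weighted $\sA$ by taking $S=T$ to be its heart. Then (O) and (D) hold with constant $0$. For $f$ as in Theorem~\ref{thm:es}, the ideal $I$ is connective, and $I^n\to\one$ vanishes on $\pi_0$ for some $n$. This map then factors through $\tau_{\ge1}\one$, so $f$ is a nilpotent extension.
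\end{exam}

\begin{exam}
Frame the perfect modules over a ring spectrum $A$ by $S=T=\{A\}$. Then (O) says that $A$ is bounded below. Condition (D) says that tensor products over $A$ of modules with connective underlying spectra are uniformly bounded below. With neither assumption, $Y\otimes Q$ is a bounded below bimodule whenever $Y$ and $Q$ are perfect modules, on opposite sides, which are bounded below as spectra.
\end{exam}

\subsection{Extensions built from a given one}

\begin{constr}\label{constr:words}
Suppose given $d\ge0$ and a set of bimodules such that every nonempty word in them is $(-d)$-connective. Let $\sJ\subset\sV$ be generated under colimits and extensions by the nonempty words. Let $\sW$ be generated in the same way by all words, including $\one$. Then $\sW$ is monoidal, $\sJ$ is a two-sided ideal in $\sW$, and the objects of $\sJ$ are $(-d)$-connective.

For $k\ge0$, a map of algebras $h:A\to A'$ has {\bf level $k$} if $A\in\sW$ and $\Fib(h)\in\Sigma^k\sJ$. In this case $A'\in\sW$, and $h$ also has every smaller level.

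For a nilpotent extension $f$ we always make the following choice. Taking a tensor power of the factorization in Definition~\ref{def:nilp}(2), we find an $n$ and a $d$-connective $N$ such that $I^n\to\one$ factors through $\Sigma N$. We use the set $\{I,N\}$. A nonempty word with $r$ letters $N$ has at most $r+1$ blocks of letters $I$, so its connectivity is at least $rd-(r+1)d=-d$. The map $f:\one\to B$ has level $0$.
\end{constr}

\begin{lem}\label{lem:levels}
Let $h:A\to A'$ have level $k$. Then $h^{(2)}$ has level $2k$ and $\nabla h$ has level $k+1$. The cobase change of $h$ along a map of algebras $A\to C$ with $C\in\sW$ has level $k$.
\end{lem}

\begin{proof}
Let $J=\Fib(h)$. The fiber $J\otimes_AJ$ of $h^{(2)}$ is the realization of the objects $JA^qJ\in\Sigma^{2k}\sJ$.

Let $\sU\subset\Fun(\Delta^1,\sV)$ consist of the arrows with source in $\sW$ and fiber in $\Sigma^k\sJ$. It contains the unit and is closed under colimits and pointwise tensor products. So it is closed under free algebras. It is also closed under pushouts of algebras, since the standard free resolution expresses such a pushout as a realization of free algebras on pushouts of objects of $\sU$. The arrow $C\to C\sqcup_AA'$ is the pushout of $\id_C\leftarrow\id_A\to h$, so it has level $k$.

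Finally take $C=A'$. The fiber of $\nabla h$ is the cofiber of its section $A'\to A'\sqcup_AA'$, which lies in $\Sigma^{k+1}\sJ$.
\end{proof}

\begin{lem}\label{lem:basechange}
Let $A\in\sW$ be an algebra, and frame $\Perf_A$ by the free modules $(AS,AT)$.
\begin{enumerate}
\item An $A$-bimodule $J$ whose underlying object lies in $\Sigma^k\sJ$ is $(k-d)$-connective.
\item Every map $A\to A'$ of level $1$ is a nilpotent extension.
\item If $(S,T)$ satisfies {\rm(D)} with constant $c$, then $(AS,AT)$ satisfies {\rm(D)} with constant $c+d$.
\end{enumerate}
\end{lem}

\begin{proof}
A connective $A$-module has connective underlying module. If $Q$ is a connective functional on $\Mod_A$, then $Q'=Q(A-)$ is a connective functional on $\sD$. The bar resolution gives $Q(Z)=|Q'(A^\bullet Z)|$ for every $A$-module $Z$. The remaining test functionals are $Z\mapsto\maps(s,Z)$. Likewise $J\otimes_AY=|JA^\bullet Y|$ and $J\otimes_AAt=Jt$.

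So, for test objects $Q$ and $Y$ over $A$, the spectrum $Q(J\otimes_AY)$ is an iterated colimit of spectra $Q_0(A^pJA^qY_0)$ with $Q_0,Y_0$ test objects over $\sA$. Since $A^pJA^q\in\Sigma^k\sJ$, this proves (1). In (2), the $m$-th tensor power over $A$ of the ideal lies in $\Sigma^m\sJ$, so it is $(m-d)$-connective. For (3), note that $WY$ is $(-d)$-connective for all $W\in\sW$ and connective $Y$. Hence $Q(Y)=|Q'(A^\bullet Y)|$ is $(-c-d)$-connective.
\end{proof}

\section{The DGM theorem for nilpotent extensions of framed $\infty$-categories}

In this section we prove Theorem~\ref{thm:main}. Throughout, $\sA$ is framed and $E$ is truncating. Theorem~\ref{thm:es} enters in the following form.

\begin{lem}\label{lem:es}
Let $\sK$ be boundedly weighted, and let $g:\sK\to\sK'$ be generating with $1$-connective ideal. Then $\rE(g)=0$.
\end{lem}

\begin{proof}
For $H,H'$ in the heart, $\maps(gH,gH')$ is connective and has the same $\pi_0$ as $\maps(H,H')$. So the retracts of the objects $gH$ form the heart of a bounded weight structure on $\sK'$ \cite[Remark 2.2.6]{ES}. The heart of $\sK$ is idempotent complete, so $g$ induces an equivalence on homotopy categories of hearts. Now Theorem~\ref{thm:es} applies.
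\end{proof}

\subsection{Moving an ideal to a weighted category}

\begin{constr}\label{constr:big}
There is a weight structure on $\sD$ for which $\sD_{w\ge0}$ consists of the connective modules and $S\subset\sD_{w\le0}$. It restricts to the $\kappa$-compact objects $\sD^\kappa$ for a large enough regular cardinal $\kappa$; see \cite[Theorem 5]{Pauk} and \cite[Section 1]{LS}. Let $\sX\subset\sD^\kappa$ consist of the objects whose weights are bounded above. Let $\sK\subset\sX$ consist of those with bounded weights, and let $\sH$ be the heart of $\sK$. Since $S$ generates, $\sA\subset\sX$. In general $\sA\not\subset\sK$.

Let $\iota:\sD\to\Ind(\sX)$ extend the inclusion of $\sA$. Its right adjoint $r$ is restriction of presheaves. It preserves colimits, has kernel $\sA^\perp$, and restricts on $\sX$ to the inclusion $\sX\subset\sD$. For a bimodule $M$, let $\sigma_M:\sD\to\Ind(\sX)$ be the colimit-preserving functor with
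\[
\sigma_M(a)=\maps_\sD(-,Ma)|_\sX\qquad\text{for }a\in\sA.
\]
Then $r\sigma_M\simeq M$.
\end{constr}

\begin{lem}\label{lem:sigma}
Let $M$ be $k$-connective. Then $\sigma_M$ takes values in $\Ind(\sK)$, and the functional $\maps(H,\sigma_M-)$ is $k$-connective for every $H\in\sH$.
\end{lem}

\begin{proof}
For $t\in T$ we have $Mt\in\sD_{w\ge k}$. This gives the second claim. It also shows that any map $X\to Mt$ with $X\in\sX$ factors through a weight truncation $X_{\ge k}\in\sK$. So $\sigma_M(t)$ vanishes in $\Ind(\sX/\sK)$, that is, it lies in $\Ind(\sK)$. The first claim follows because $T$ generates.
\end{proof}

\begin{prop}\label{prop:extend}
Let $f:\sA\to\sB$ be generating, with ideal $I$. There is a generating functor $g:\sX\to\sY$ with $g|_\sA\simeq f$ whose ideal is $J=\sigma_Ir$. If $I$ is bounded below, then $\rE(f)\simeq\rE(g)\simeq\rE(g|_\sK)$.
\end{prop}

\begin{proof}
Put $\sB'=\Ind(\sB)^\kappa$. The functor $f^*$ and the projection to $\sX/\sA$ define
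\[
g:\sX\to\sB'\times_{\sB'/\sB}\sX/\sA.
\]
Let $\sY$ be the thick subcategory generated by its image. The functor $b\mapsto(b,0)$ is fully faithful on $\sB$, so $g|_\sA\simeq f$.

By the formula for mapping spectra in a Verdier quotient \cite[Theorem I.3.3]{NS}, $J(X,Y)$ is the fiber of
\[
\colim_{a\in\sA_{/Y}}\maps(X,a)\to\colim_{b\in\sB_{/f^*Y}}\maps(f^*X,b).
\]
The target is the value at $f^*Y=\colim_afa$ of the colimit-preserving extension of $\maps(f^*X,-)|_\sB$. It is therefore $\colim_a\maps(X,Ba)$. Hence
\[
J(X,Y)=\colim_{a\in\sA_{/Y}}\maps(X,Ia)=\maps(X,\sigma_IrY).
\]
This bimodule vanishes on $\sA^\perp$. If $I$ is bounded below, it takes values in $\Ind(\sK)$. Apply Lemma~\ref{lem:support} twice.
\end{proof}

\subsection{Frames satisfying (D)}

\begin{prop}\label{prop:D}
If the frame satisfies {\rm(D)}, then $\rE(f)=0$ for every nilpotent extension $f$.
\end{prop}

\begin{proof}
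Let $c$ be the constant in (D).

\emph{Step 1: the case where $I$ is $(c+1)$-connective.} For $H,H'\in\sH$, the spectrum $J(H,H')=\maps(H,\sigma_IH')$ is $1$-connective, by Lemma~\ref{lem:sigma} and (D). So $\rE(f)\simeq\rE(g|_\sK)=0$ by Lemma~\ref{lem:es}.

\emph{Step 2: $E$ inverts all maps of level $1$.} Let $f$ be general, and use Construction~\ref{constr:words}. By Lemma~\ref{lem:basechange}, Step 1 applies to every map of level $c+2d+1$. If $h$ has level $k\ge1$, then $h^{(2)}$ and $\nabla h$ both have level $k+1$ by Lemma~\ref{lem:levels}. The claim follows from Proposition~\ref{prop:lt} by descending induction on $k$.

\emph{Step 3: conclusion.} If $h$ has level $0$, then $\nabla h$ has level $1$, so $\rE(h^{(2)})\simeq\rE(h)$. Iterating, we may replace $f$ by a map $\one\to B'$ with ideal $I^m$, where $m\ge n$ is a power of $2$. Then $I^m\to\one$ factors through $\Sigma N\in\Sigma\sJ$.

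The subcategory $\Sigma\sJ$ is the connective part of a $t$-structure on $\sV$ \cite[Proposition 1.4.4.11]{HA}. Let $X\to\ell X$ be the localization onto the objects $Z$ such that $\Maps(\Sigma\sJ,Z)\simeq*$. Its fiber lies in $\Sigma\sJ$, so $\ell$ preserves $\sW$. Any map with fiber in $\Sigma\sJ$ is an $\ell$-equivalence. Since $\sJ$ is an ideal, $\ell$ is compatible with the monoidal structure of $\sW$ \cite[Proposition 2.2.1.9]{HA}. We get a square of algebras
\[
\begin{tikzcd}
\one\ar{r}\ar{d}&B'\ar{d}\\
\ell\one\ar{r}&\ell B'.
\end{tikzcd}
\]
Its vertical maps have level $1$, so $E$ inverts them. For local $Z$, consider the fiber sequence
\[
\Maps(B',Z)\to\Maps(\one,Z)\to\Maps(I^m,Z).
\]
The last space is discrete, as $\Sigma I^m\in\Sigma\sJ$. The second map factors through $\Maps(\Sigma N,Z)\simeq*$. So the first map is an equivalence, and $\ell\one\simeq\ell B'$. Hence $E$ inverts $\one\to B'$.
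\end{proof}

\subsection{Arbitrary frames}
Without (D), we have no bound on the restriction of $J$ to $\sK$. We do, however, have a bound on its square.

\begin{prop}\label{prop:square}
For every nilpotent extension $f$ we have $D_E(f)=0$. In other words, $E$ takes \eqref{eq:pushout} to a cartesian square.
\end{prop}

\begin{proof}
Let $g$ and $J$ be as in Proposition~\ref{prop:extend}, and let $C$ be the algebra of $g$.

We first show that $D_E(f)\simeq D_E(g)$. Let $\sV'$ be the monoidal $\infty$-category of bimodules over $\sX$ which preserve $\sA^\perp$. It contains $J$ and $C$. Since $r$ exhibits $\sD$ as the quotient of $\Ind(\sX)$ by $\sA^\perp$, there is a colimit-preserving monoidal functor $\rho:\sV'\to\sV$ with $rM\simeq\rho(M)r$. Explicitly, $\rho(M)=rM\iota$. So, on algebras, $\rho$ restricts generating functors to $\sA$. In particular $\rho(C)=B$, and $\rho$ carries the square \eqref{eq:pushout} for $g$ to the one for $f$. Restriction to $\sA^\perp$ is also monoidal and colimit-preserving, and it sends $C$ to the unit. So the ideal of each of the four algebras in the square for $g$ vanishes on $\sA^\perp$. By Lemma~\ref{lem:support}(1), the two total fibers agree.

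The bimodule $J^2$ takes values in $\Ind(\sK)$. Proposition~\ref{prop:lt} and Lemma~\ref{lem:support}(2) give
\[
D_E(g)\simeq\rE(g^{(2)})\simeq\rE(g^{(2)}|_\sK).
\]
By Proposition~\ref{prop:D} and Example~\ref{exam:weights}, it remains to check that $g^{(2)}|_\sK$ is a nilpotent extension. Its ideal is the restriction of $J^2$ to $\Ind(\sK)$.

We have $J^m=\sigma_II^{m-1}r$. The functionals $\maps(H,\sigma_I-)$ are $(-d)$-connective and the objects of $\sH$ are connective modules. So $J^m(H,H')$ is $(-2d)$-connective for all $m\ge2$ and $H,H'\in\sH$. This is the first condition. Next, $J(J^n\to\one)$ is identified with $\sigma_I(I^n\to\one)r$. So for $m>n$ the map $J^m\to\one$ factors through $\sigma_I(\Sigma N)r$, whose values on $\sH$ are $1$-connective. This is the second condition.
\end{proof}

\begin{defn}\label{def:nuclear}
A bimodule $M$ is {\bf nuclear} if there are a boundedly weighted $\infty$-category $\sK_0$ and colimit-preserving functors $\Psi:\sD\to\Ind(\sK_0)$ and $\Phi:\Ind(\sK_0)\to\sD$ such that $M\simeq\Phi\Psi$ and the bimodule $\Psi\Phi$ over $\sK_0$ is bounded below.
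\end{defn}

\begin{lem}\label{lem:nuclear}
\begin{enumerate}
\item If $M$ is nuclear, then $\partial E(\sA,M)=0$.
\item If $M$ and $M'$ are bounded below, then $MM'$ is nuclear.
\item If the frame satisfies {\rm(O)} or {\rm(D)}, every bounded below bimodule is nuclear.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $k$, the ideal of $\one\to\Free(\Sigma^k\Psi\Phi)$ is $1$-connective. So $\partial E(\sK_0,\Psi\Phi)=0$ by Lemma~\ref{lem:es}. Now use Lemma~\ref{lem:cyclic}.

In the other parts we take $\sK_0=\sK$ and $\Phi=r$. We must bound the spectra $\maps(H,\Psi H')$ uniformly for $H,H'\in\sH$. For (2), take $\Psi=\sigma_MM'$ and use Lemma~\ref{lem:sigma}. Under (D), take $\Psi=\sigma_M$ and use the same lemma. Under (O) we have $T\subset\sD_{w\ge-c}$. Hence $\sA\subset\sK$ and the functionals $\maps(H,\iota-)$ are $(-c)$-connective, so we may take $\Psi=\iota M$.
\end{proof}

\begin{thm}\label{thm:formula}
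Let $f$ be a nilpotent extension with ideal $I$. Then $\rE(f)\simeq\partial E(\sA,I)$.
\end{thm}

\begin{proof}
For a map of algebras $A\to B$, let $L_A=\Fib(B\otimes_AB\to B)$, a bimodule over $\sB$. Put $L=L_\one=\Fib(f^*f_*\to\id)$. The counit $f^*f_*f^*\to f^*$ is split by the unit, so
\begin{equation}\label{eq:L}
Lf^*\simeq\Sigma f^*I.
\end{equation}
In particular the underlying object of $L$ is $\Sigma BI\in\Sigma\sJ$. By Lemma~\ref{lem:basechange}, $L$ is bounded below over $\sB$.

\emph{Step 1: reduction to a tensor algebra.} Let $P=B\sqcup B$. The map $\nabla f:P\to B$ has level $1$, so it is a nilpotent extension. Applying Proposition~\ref{prop:square} to $f$ and then to $\nabla f$ gives
\[
\rE(f)\simeq\Omega\rE(\nabla f)\simeq\Omega^2\Cofib\big(E(B)\to E(B\sqcup_PB)\big).
\]
Regard $B$-modules $X,Y$ as $P$-modules along $\nabla f$. Then
\[
\maps_P(X,Y)\simeq\maps_B(X,Y)\times_{\maps_\sD(X,Y)}\maps_B(X,Y).
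\]
So $B\otimes_PX$ is the pushout of $X\leftarrow f^*f_*X\to X$, which shows that $L_P\simeq\Sigma L$.

A section $i$ of $\nabla f$ splits the bimodule $B\otimes_PB$ as $B\oplus L_P$. Thus a $P$-linear map $\phi:X\to Y$ is a pair of $B$-linear maps $X\to Y$ and $L_PX\to Y$, of which the first is the restriction of $\phi$ along $i$. A module over $B\sqcup_PB$ is a triple $(X,Y,\phi)$ with $\phi$ invertible. This is now the same as a $B$-module $X$ with a map $L_PX\to X$. So $B\sqcup_PB$ is the tensor algebra of $L_P$ over $\sB$, and
\[
\rE(f)\simeq\Omega^2NE(\sB,\Sigma L).
\]

\emph{Step 2: linearization.} Let $M=\Sigma^kL$ with $k\ge1$, and form tensor algebras over $\sB$. The augmentation $\Free(M)\to B$ has level $1$. Its square \eqref{eq:pushout} is obtained by applying $\Free$ to the pushout square defining $\Sigma M$. So Proposition~\ref{prop:square} says that $NE(\sB,M)\to\Omega NE(\sB,\Sigma M)$ is an equivalence. Therefore
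\[
\rE(f)\simeq\Omega^2\partial E(\sB,\Sigma L)\simeq\Omega\,\partial E(\sB,L).
\]

\emph{Step 3: discarding products.} Composing $L\to f^*f_*\to\id$ with $L$ and using \eqref{eq:L} gives a cofiber sequence $LL\to\Sigma f^*If_*\to L$ over $\sB$. There is also a cofiber sequence $I^2\to I\to IB$ over $\sA$. By Lemma~\ref{lem:nuclear}, $\partial E$ vanishes on $LL$ and on $I^2$. With Lemma~\ref{lem:cyclic} we get
\[
\Omega\,\partial E(\sB,L)\simeq\partial E(\sB,f^*If_*)\simeq\partial E(\sA,IB)\simeq\partial E(\sA,I).\qedhere
\]
\end{proof}

\subsection{Vanishing of the derivative}
We recall some standard facts on $\THH$; see \cite[Section 4]{Raskin} and \cite{KMN}. The functor $\THH(\sA,M)$ preserves colimits in $M$ and is invariant under exchanging $\Phi\Psi$ with $\Psi\Phi$. In particular $\THH(\sA,Y\boxtimes Q)\simeq Q(Y)$. The grading of the tensor algebra gives a natural $\bbT$-equivariant splitting
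\begin{equation}\label{eq:thh}
N\THH(\sA,M)\simeq\bigoplus_{m\ge1}X_m,\qquad X_m=\bbT_+\otimes_{C_m}\THH(\sA,M^m),
\end{equation}
and the Frobenius at $p$ sends $X_m$ to $X_{pm}^{tC_p}$.

\begin{thm}\label{thm:vanishing}
Let $f$ be a nilpotent extension with ideal $I$. Then $\rE(f)=0$ if $I$ is nuclear, and in particular if the frame satisfies {\rm(O)} or {\rm(D)}. The same holds for arbitrary $f$ if $E$ preserves filtered colimits or if $E=\Kinv$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formula} we must show that $\partial E(\sA,I)=0$. The nuclear case is Lemma~\ref{lem:nuclear}.

Suppose that $E$ preserves filtered colimits. Then $\partial E$ preserves all colimits in the bimodule. The functor $\partial E(\Perf_\bbS,-)$ vanishes on the nuclear bimodule $\bbS$, so it is zero. By Lemma~\ref{lem:cyclic}, $\partial E(\sA,-)$ vanishes on all $Y\boxtimes Q$. These generate $\sV$, so $\partial E(\sA,-)=0$.

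For $\Kinv$, consider the natural maps
\[
\partial K(\sA,M)\xrightarrow{\ \alpha\ }\partial\TC(\sA,M)\xrightarrow{\ \beta\ }\partial\THH(\sA,M)^{h\bbT}.
\]
The summands of \eqref{eq:thh} with $m\ge2$ are homogeneous of degree $m$, so $\partial\THH(\sA,M)=X_1$. The target of $\beta$ is thus $\Sigma\THH(\sA,M)$, which preserves colimits in $M$.

We claim that $\beta$ is an equivalence if there is an $e$ such that $\THH(\sA,M^m)$ is $(-e)$-connective for all $m\ge2$. Apply \eqref{eq:thh} to $\Sigma^kM$ with $k\ge1$. This gives a fiber sequence of cyclotomic spectra $X_{\ge2}\to N\THH\to X_1$. Since $X_1$ is induced, $\TC(X_1)=X_1^{h\bbT}$. For $m\ge2$ the spectrum $X_m$ is $(km-e)$-connective. So $\TC(X_{\ge2})$ is the limit of a tower with layers $\TC(X_m)$, where $X_m$ has zero Frobenius. The spectrum $X_m^{t\bbT}$ is a shift of the $C_m$-Tate construction of a bounded below spectrum, so it is profinitely complete. Hence $\TC(X_m)\simeq\Sigma(X_m)_{h\bbT}$ by \cite[Corollary II.4.3]{NS}. It follows that $\Omega^k\TC(X_{\ge2})$ is $(k-e)$-connective. Letting $k\to\infty$ proves the claim.

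For $(\Perf_\bbS,\bbS)$, the map $\beta$ is an equivalence by the claim. So is $\alpha$, by Lemma~\ref{lem:nuclear}(1) for $\Kinv$. The composite $\beta\alpha$ is a map of colimit-preserving functors, compatible with Lemma~\ref{lem:cyclic}. Arguing as in the second paragraph, it is an equivalence for all $(\sA,M)$.

Finally, for $m\ge2$ we have $\THH(\sA,I^m)\simeq\THH(\sK,\sigma_II^{m-1}r)$. The bimodule on the right is $(-2d)$-connective, as shown in the proof of Proposition~\ref{prop:square}. Since $\sK$ is boundedly weighted, its $\THH$ is $(-2d)$-connective too. So $\beta$ is an equivalence for $M=I$, and hence so is $\alpha$.
\end{proof}

\section{Specializations and sharpness}

We now derive the corollaries of the introduction and prove converses.

\subsection{Specializations of the theorem}

\begin{exam}
Let $\sA$ have a bounded heart structure, of any cohomological dimension, and let $f$ be generating. Suppose that the spectra $I^m(x,y)$, for $m\ge1$ and $x,y$ in the heart, are uniformly bounded below. Suppose also that some $I^n\to\one$ factors through a bimodule with $1$-connective values on the heart. Then every truncating invariant inverts $f$, by Example~\ref{exam:heart}. Even when $\sA$ is weighted, no weight structure on $\sB$ is required.
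\end{exam}

\begin{exam}\label{exam:cells}
We prove Corollary~\ref{cor:cells}. Frame $\Perf_A$ by $S=\{A\}$ and $T=\{\Sigma^cA\}$. Then (O) holds with constant $0$, and the bimodule $\Sigma^cA\otimes A$ is connective. Apply Construction~\ref{constr:words} to this one bimodule, with $d=0$.

Attaching a cell of dimension $j\ge c+2$ is a cobase change of $\Free(\Sigma^{j-1}A\otimes A)\to\one$, which has level $1$. Maps of level $1$ are closed under such cobase changes by Lemma~\ref{lem:levels}, and also under transfinite composition. So the ideal of $A\to B$ is $1$-connective, and Theorem~\ref{thm:vanishing} applies.
\end{exam}

\begin{exam}\label{exam:ls}
In \cite{LS}, nilpotence is imposed on the heart of a weight structure on $\Ind(\sA)$. In our terms, it asks that $I$ preserve connective modules and that, for some $n$, the map $I^nY\to Y$ factor through a $1$-connective module for every connective $Y$. Suppose that both (O) and (D) hold, with constant $c$. This is the case for a heart structure of finite cohomological dimension. We check that such an $f$ satisfies Definition~\ref{def:nilp}.

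Each $I^m(s,t)$ is $(-c)$-connective, which gives the first condition by Lemma~\ref{lem:simplify}. Put $k=3c+1$. By induction, $I^{nk}Y\to Y$ factors through a $k$-connective module for every connective $Y$. Consider the connective bimodules $M_j(X,Y)=\maps(X,I^{nkj}Y)$ over $\sK$. The maps $M_{j+1}\to M_j$ vanish on $\pi_i$ for $i<k$, so $M_k\to M_0$ factors through $\tau_{\ge k}M_0$. The restriction of $\tau_{\ge k}M_0$ to $\sA\subset\sK$ has $(k-c)$-connective values on $S\times T$. It is therefore $1$-connective, which gives the second condition.
\end{exam}

\subsection{The necessity of (O) and (D)}

\begin{lem}\label{lem:detect}
If every truncating invariant inverts a functor $f$, then $\overline{\THH}(f)$ is bounded below.
\end{lem}

\begin{proof}
The exact functor $\Lambda(X)=\Cofib(\bigoplus_{n\ge0}\Sigma^nX\to\prod_{n\ge0}\Sigma^nX)$ vanishes precisely on the bounded below spectra. So $\Lambda\circ\THH$ is localizing and vanishes on connective rings. It is therefore truncating.
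\end{proof}

\begin{thm}\label{thm:sharp}
Let $(S,T)$ be a frame on $\sA$.
\begin{enumerate}
\item Condition {\rm(D)} holds if and only if there is a $k$ with this property: all truncating invariants invert each generating functor whose ideal has $I(s,t)$ $k$-connective for all $s\in S$, $t\in T$.
\item Condition {\rm(O)} holds if and only if there is a $k$ with this property: all truncating invariants invert each generating functor whose ideal has $Q(IY)$ $k$-connective for all connective $Q,Y$.
\end{enumerate}
\end{thm}

\begin{proof}
If the condition holds with constant $c$, take $k=2c+1$ and use Lemma~\ref{lem:simplify} and Theorem~\ref{thm:vanishing}.

Conversely, fix any $k$. If (D) fails, choose connective $Q_i,Y_i$ such that $Q_i(Y_i)$ is not $(-i)$-connective, for each $i\ge1$. If (O) fails, make such a choice with $Y_i\in T$ and $Q_i=\maps(s_i,-)$, $s_i\in S$. Put $M=\Sigma^{k+1}\bigoplus_iY_i\boxtimes Q_i$, and let $f:\one\to\one\oplus M$ be the inclusion into the trivial square zero extension. Its ideal $\Omega M$ satisfies the hypothesis of (1) in the first case, and that of (2) in the second.

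The weight one part of $\THH(\one\oplus M)$ is the spectrum $X_1$ of \eqref{eq:thh}. It contains $\Sigma^{k+1}\bigoplus_iQ_i(Y_i)$ as a summand, so it is not bounded below. By Lemma~\ref{lem:detect}, some truncating invariant does not invert $f$.
\end{proof}

\subsection{Applications to equivariant thickenings}
Let $G$ be an affine group scheme over a field $k$, and let $\sC$ be the bounded derived $\infty$-category of its finite dimensional representations. The heart of the standard $t$-structure on $\Ind(\sC)$ consists of all representations. So a commutative $G$-algebra $R$ is a commutative algebra in $\Ind(\sC)$. Let $\Perf^G_R$ be its $\infty$-category of compact modules, and put $E^G(R)=E(\Perf^G_R)$. Below, $V$ and $W$ are finite dimensional representations.

The category $\Perf^G_R$ is generated by the modules $R\otimes V$, and
\[
\maps(R\otimes V,R\otimes W)\simeq R\Gamma(G,V^\vee\otimes R\otimes W).
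\]
It is the thick subcategory of $\Perf_{[\mathrm{Spec}\,R/G]}$ generated by these objects. For the linearly reductive groups considered in \cite{ES} it is the whole category; in general it may be smaller.

\begin{thm}\label{thm:groups}
For a nilpotent $G$-stable ideal $I\subset R$, the following are equivalent.
\begin{enumerate}
\item There is an $e$ such that $H^i(G,I\otimes V)=0$ for all $i>e$ and all $V$.
\item The map $E^G(R\otimes R')\to E^G(R/I\otimes R')$ is an equivalence for every truncating $E$ and every commutative $G$-algebra $R'$.
\end{enumerate}
If $G$ is a finite $p$-group and $k$ has characteristic $p$, these conditions hold if and only if $I$ is a free $k[G]$-module, and it suffices to test {\rm(2)} on $R'=k$.
\end{thm}

\begin{proof}
Assume (1). Every representation is a filtered colimit of finite dimensional ones, so (1) passes to $I\otimes R'$ and we may take $R'=k$. Frame $\Perf^G_R$ by $S=T=\{R\otimes V\}$. If $Q$ and $Y$ are connective, then $Q(Y)$ is the realization of the spectra $Q(R^{\otimes(j+1)}\otimes Y)$. Each $Q(R^{\otimes(j+1)}\otimes-)$ is a connective functional on $\Ind(\sC)$. So Example~\ref{exam:heart} for $\sC$ shows that (D) holds with constant $0$.

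The ideal of base change to $R/I$ is the bimodule $I\otimes_R-$. By the bar resolution, each derived power $I^{\otimes_Rm}$ is an iterated colimit of objects $I\otimes V$. So all these powers are $(-e)$-connective bimodules, by Lemma~\ref{lem:simplify}. For large $n$, the map $I^{\otimes_Rn}\to R$ vanishes on $\pi_0$ for the standard $t$-structure. Its source is connective for that $t$-structure and its target lies in the heart, so it is null. Thus base change is a nilpotent extension, and (2) follows from Theorem~\ref{thm:vanishing}.

For the converse, let $\sA$ be a stable symmetric monoidal $\infty$-category in which all objects are dualizable. The trace of endomorphisms gives a natural retraction of the map from the endomorphism spectrum of the unit to $\THH(\sA)$; see \cite[Notation 1.59]{Ramzi}. So $R\Gamma(G,I\otimes R')$ is a retract of the relative $\THH$ of the functor in (2). By Lemma~\ref{lem:detect}, it is bounded below. Taking $R'$ to be the trivial square zero extension $k\oplus\bigoplus_VV$ gives (1).

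Let $G$ be a finite $p$-group in characteristic $p$. The case $R'=k$ shows that $H^i(G,I)=0$ for large $i$. The minimal injective resolution of $I$ is then finite, so $I$ is free. Conversely, if $I$ is free then so is each $I\otimes V$, and (1) holds with $e=0$.
\end{proof}

\begin{exam}
Let $k$ have characteristic $p$, and let $G=C_p$ act on $R=k[t]/t^n$ by $t\mapsto t/(1+t)$. Then $E^G(R)\to E^G(k)$ is an equivalence for all truncating $E$ if and only if $n\equiv1\pmod p$.

Indeed, $I=(t)$ has dimension $n-1$, so it is free only if $n=pl+1$ for some $l$. In that case put $x=1/t$ and $u=1/(x^p-x)$ in $k((t))$. The generator of $G$ sends $x$ to $x+1$ and fixes $u$. The elements $u^jx^i$ with $1\le j\le l$ and $0\le i<p$ have valuations $1,\dots,pl$, so they form a basis of $I$. For each fixed $j$ they span a regular representation. Hence $I$ is free.

The unbounded spectrum $R\Gamma(C_p,k)$ is a retract of $\THH(\Perf^G_k)$. So this category has no finite resolution by connective rings, and neither Theorem~\ref{thm:es} nor \cite{LS} applies to it.
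\end{exam}

\begin{thebibliography}{LMMT}

\bibitem[Dot]{Dotto} E. Dotto, \emph{A Dundas--McCarthy theorem for bimodules over exact categories}, arXiv:1312.6103.

\bibitem[DGM]{DGM} B. I. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[ES]{ES} E. Elmanto and V. Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, arXiv:2010.09155.

\bibitem[HNS]{HNS} Y. Harpaz, T. Nikolaus and V. Saunier, \emph{Trace methods for stable categories I: the linear approximation of algebraic $K$-theory}, preprint, 2024.

\bibitem[KMN]{KMN} A. Krause, J. McCandless and T. Nikolaus, \emph{Polygonic spectra and TR with coefficients}, preprint, 2023.

\bibitem[LMMT]{LMMT} M. Land, A. Mathew, L. Meier and G. Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, arXiv:2001.10425.

\bibitem[LT1]{LT1} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.

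\bibitem[LT2]{LT2} M. Land and G. Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[Lev]{Levy} I. Levy, \emph{The algebraic $K$-theory of the $K(1)$-local sphere via TC}, arXiv:2209.05314.

\bibitem[LS]{LS} I. Levy and V. Sosnilo, \emph{$c$-structures and trace methods beyond connective rings}, arXiv:2509.14774.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Pau]{Pauk} D. Pauksztello, \emph{A note on compactly generated co-$t$-structures}, Comm. Algebra 40 (2012), 386--394.

\bibitem[Ram]{Ramzi} M. Ramzi, \emph{Chromatic noshift}, arXiv:2604.01863.

\bibitem[Ras]{Raskin} S. Raskin, \emph{On the Dundas--Goodwillie--McCarthy theorem}, arXiv:1807.06709.

\bibitem[Sau]{Saunier} V. Saunier, \emph{A theorem of the heart for the $K$-theory of endomorphisms}, arXiv:2311.13836.

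\end{thebibliography}

\end{document}
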